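\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pro}{\mathbb P}
\newcommand{\Or}{\mathcal O}
\newcommand{\MT}{\mathcal{MT}}
\newcommand{\uu}{\mathfrak u}
\newcommand{\Li}{\mathrm{Li}}

\begin{document}

\title[The determinant equation for $S$-units]{A short proof of Brown's determinant equation for $S$-units}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note gives a short proof of Brown's determinant equation for solutions of the unit equation \cite[Theorem 1.1]{Br}. The proof is an induction carried out on the values of the motivic polylogarithms themselves. It uses two standard facts: Goncharov's coproduct formula, and Borel's computation of the rational $K$-theory of $\Q$. No scheme of cocycles or Selmer scheme is constructed.

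The idea is already visible for the dilogarithm. Suppose that $x=\pm p^a$ and $1-x=\pm p^b$ for a prime $p$, and let $\lambda=\log^{\uu}(p)$ be the motivic logarithm of $p$. The reduced coproduct of the motivic dilogarithm is
$$\Delta'\,\Li_2^{\uu}(x)=-ab\;\lambda\otimes\lambda\ .$$
Since $\Delta'$ is injective in degree two, $\Li_2^{\uu}(x)=-\frac12\,ab\,\lambda^2$, and the dependence on $x$ is confined to the rational number $ab$. In the same way, for any set of primes, no new parameter appears in even degree, and one new rational parameter appears in each odd degree $\geq 3$. So $k$ polylogarithms depend polynomially on the valuations of $x$ and $1-x$ and on fewer than $k/2$ further numbers. This forces large determinants to vanish.

\subsection{The determinant equation}
Let $S$ be a finite set of $s$ primes, and let $X_S$ be the set of $\Z[S^{-1}]$-points of $X=\Pro^1\backslash\{0,1,\infty\}$, that is, of rational numbers $x$ such that $x$ and $1-x$ are $S$-units. We assume $s\geq1$, since otherwise $X_S$ is empty. Grade $\Q[L,L_1,\ldots,L_k]$ by $\deg L=1$ and $\deg L_n=n$. For a polynomial $P$ in this ring, write
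$$P(x)=P\big(\log^{\uu}(x),\Li^{\uu}_1(x),\ldots,\Li^{\uu}_k(x)\big)\ ,$$
an element of the ring of unipotent periods (\S\ref{sectBack}). Define integers $c_w=c_w(s,k)$ by
\begin{equation}\label{cw}
\sum_{w\geq0}c_w\,t^w=\Big(\frac{1+t+t^2}{1-t}\Big)^{s}\prod_{\substack{3\leq n\leq k\\ n\ \mathrm{odd}}}\frac1{1-t^n}\ .
\end{equation}

\begin{thm}\label{mainthm} Let $k,w\geq1$.

(i) If $N>c_w$, then for all $P_1,\ldots,P_N\in\Q[L,L_1,\ldots,L_k]$ homogeneous of degree $w$, and all $x_1,\ldots,x_N\in X_S$,
\begin{equation}\label{deteqn}
\det\big(P_i(x_j)\big)_{1\leq i,j\leq N}=0\ .
\end{equation}

(ii) If $k>2s-1$ and $w\geq 3^sk^{2k-2}$, there are more than $c_w$ monomials of degree $w$ in $L_1,\ldots,L_k$.
\end{thm}

Brown's theorem asserts that for $k>2s-1$ there are integers $w(s,k)$, $N(s,k)$ such that \eqref{deteqn} holds for all linearly independent $P_i$ of degree $w$. It follows on taking $w=3^sk^{2k-2}$ and $N=c_w+1$. Part (ii) guarantees that $N$ independent polynomials exist, even among those not involving $\log^{\uu}(x)$. Applying the $p$-adic period homomorphism to \eqref{deteqn} gives the corresponding equation for $p$-adic polylogarithms, from which Brown recovers Kim's proof \cite{Kim} that $X_S$ is finite.

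The threshold in (ii) is crude, but (i) holds in every degree. In particular it covers the values of $w$ and $N$ in \cite[\S9.2]{Br}, which come from \eqref{cw} with the first factor replaced by the larger series $(1-t)^{-2s}$. In the present notation, the count made there requires $k\geq4s-2$, whereas (ii) covers the whole announced range $k>2s-1$. We make no use of the finiteness of $X_S$, nor of Evertse's bound \cite{Ev} for its size, which would make \eqref{deteqn} trivial for very large $N$.

The proof is contained in \S\S\ref{sectLin}--\ref{sectDim}. In \S\ref{sectEx} we obtain the small determinants of \cite[\S9.5]{Br}, and in \S\ref{sectGen} the general mixed Tate statement \cite[Theorem 7.2]{Br}.

\subsection{Earlier proofs}
Brown proves that a functor of non-abelian cocycles is representable, factors the periods through a coaction by its affine ring, bounds the generators of that ring, and compares Poincar\'e series \cite[\S\S5--9]{Br}. The shortest alternative known to us runs as follows. One identifies the Selmer scheme with a space of homomorphisms from the motivic Galois group to the polylogarithmic quotient of the fundamental group \cite[Proposition 5.2.1]{DCW}. One then uses the freeness of the motivic Lie algebra to put coordinates on this space, computes the universal homomorphism in a shuffle basis \cite[\S3]{CDC}, and compares dimensions \cite{JLSWZ}. Corwin and Dan-Cohen attribute the idea of these coordinates to Brown. They have recently been extended to other quotients and to number fields \cite{LuSel,LL}.

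Our rational parameters play the role of these coordinates, and proposition \ref{propmain} can also be read off from \cite[Corollary 3.11]{CDC}. The device of determining a period from its reduced coproduct, up to a primitive element, is not new either. It underlies \cite{BrDec}, and is used in \cite[\S8.1]{Br} to bound the ring of functions on cocycles. Our observation is that, when applied to the points directly, this one step proves the determinant equation. Torsors, non-abelian cohomology, representability, freeness and the formula for the universal cocycle can all be omitted.

The first factor of \eqref{cw} reflects the three cusps to which a point can reduce modulo a prime. This is the elementary part of the refined Chabauty--Kim method of Betts and Dogra \cite{BD,BBK}. Refined $p$-adic determinants appear in \cite[Theorem C]{Be} and \cite{LuRef}.

\section{Background on unipotent periods}\label{sectBack}

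All vector spaces and tensor products are over $\Q$. Let $\MT_S$ be the category of mixed Tate motives unramified outside $S$, and $U_S$ the unipotent radical of its Tannaka group for the canonical fiber functor \cite{DG}. The ring of unipotent periods is $A=\Or(U_S)$, written $\mathcal P^{\uu}_S$ in \cite{Br}. It is a commutative Hopf algebra, graded by half the weight, with $A_0=\Q$ and each $A_n$ finite-dimensional. In positive degrees put $\Delta'\xi=\Delta\xi-\xi\otimes1-1\otimes\xi$, and let
$$r(n)=\dim\ker\big(\Delta':A_n\to A\otimes A\big)\ .$$

\subsection{Primitive elements}
This kernel is $\mathrm{Ext}^1_{\MT_S}(\Q(0),\Q(n))$, which equals $K_{2n-1}(\Q)\otimes\Q$ for $n\geq2$ \cite[\S\S1--2]{DG}. By Borel's theorem \cite{Bo},
\begin{equation}\label{Borel}
r(n)=0\ \hbox{ for even } n\geq2\ ,\qquad r(n)=1\ \hbox{ for odd } n\geq3\ .
\end{equation}

\subsection{Polylogarithms}
For $x\in X_S$, the elements $\log^{\uu}(x)\in A_1$ and $\Li_n^{\uu}(x)\in A_n$ satisfy
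\begin{equation}\label{logs}
\log^{\uu}(x)=\sum_{p\in S}v_p(x)\log^{\uu}(p)\ ,\qquad
\Li_1^{\uu}(x)=-\sum_{p\in S}v_p(1-x)\log^{\uu}(p)\ ,
\end{equation}
by additivity of the logarithm, and
\begin{equation}\label{coprod}
\Delta'\,\Li^{\uu}_n(x)=\sum_{i=1}^{n-1}\Li^{\uu}_{n-i}(x)\otimes\frac{\log^{\uu}(x)^i}{i!}\ .
\end{equation}
The latter is a special case of \cite[Theorem 1.2]{Go}, and is recorded in this form in \cite[\S1.3]{CDC}. The order of the tensor factors is a matter of convention and plays no role.

\section{Two lemmas in linear algebra}\label{sectLin}

Let $Y$ be any set, and $R$ a finite-dimensional space of functions $Y\to\Q$. For a vector space $V$, we identify $R\otimes V$ with the space of functions $Y\to V$ of the form
$$y\mapsto \sum_i\phi_i(y)\,v_i\ ,\qquad \phi_i\in R,\quad v_i\in V\ .$$
If $f\in R\otimes A$ and $g\in R'\otimes A$, their pointwise products satisfy
\begin{equation}\label{products}
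fg\in RR'\otimes A\qquad\hbox{and}\qquad f\otimes g\in RR'\otimes(A\otimes A)\ ,
\end{equation}
where $RR'$ is the span of the products of elements of $R$ and $R'$.

\begin{lem}\label{lemdet}
If $f_1,\ldots,f_N\in R\otimes A$ and $N>\dim R$, then $\det(f_i(y_j))=0$ for all $y_1,\ldots,y_N\in Y$.
\end{lem}

\begin{proof}
The $N$ linear forms $\phi\mapsto\phi(y_j)$ on $R$ satisfy a non-trivial relation over $\Q$. The columns of the matrix satisfy the same relation.
\end{proof}

\begin{lem}\label{lemlift}
Let $n\geq 1$, and let $f:Y\to A_n$ satisfy $\Delta'f\in R\otimes(A\otimes A)$. Then there are $r(n)$ functions $Y\to\Q$ such that $f\in\widetilde R\otimes A$, where $\widetilde R$ is spanned by $R$ and these functions.
\end{lem}

\begin{proof}
Choose a linear map $\rho:A\otimes A\to A_n$ such that $\Delta'\rho$ is the identity on the subspace $\Delta'(A_n)$. Then $\rho\Delta'f\in R\otimes A$, and $f-\rho\Delta'f$ takes values in the kernel of $\Delta'$ on $A_n$. Take its $r(n)$ coordinates in a basis of this kernel.
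\end{proof}

\section{Main argument}\label{sectMain}

Take $Y=X_S$ and fix $k$. For $p\in S$, consider the functions
$$a_p(x)=v_p(x)\ ,\qquad b_p(x)=v_p(1-x)\ .$$

\begin{prop}\label{propmain}
There are functions $z_n:X_S\to\Q$, for $n$ odd and $3\leq n\leq k$, with the following property. Give $a_p,b_p$ degree $1$ and $z_n$ degree $n$, and let $R_w$ be the space of functions spanned by the monomials of degree $w$ in the $a_p,b_p,z_n$. Then
$$\log^{\uu}\in R_1\otimes A\qquad\hbox{and}\qquad\Li^{\uu}_n\in R_n\otimes A\quad\hbox{ for }1\leq n\leq k\ .$$
\end{prop}

\begin{proof}
For $\log^{\uu}$ and $\Li_1^{\uu}$ this is \eqref{logs}. Let $2\leq n\leq k$, and suppose that the $z_m$ have been constructed, and the assertion proved, in degrees $m<n$. By \eqref{coprod} and \eqref{products}, $\Delta'\Li_n^{\uu}\in R\otimes(A\otimes A)$, where $R$ is spanned by the monomials of degree $n$ in the functions already constructed. Apply lemma \ref{lemlift}. By \eqref{Borel} it adds no function if $n$ is even, and one function, which we call $z_n$, if $n$ is odd.
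\end{proof}

By \eqref{products}, the function $x\mapsto P(x)$ lies in $R_w\otimes A$ for every $P$ which is homogeneous of degree $w$. Lemma \ref{lemdet} therefore gives \eqref{deteqn} whenever $N>\dim R_w$.

\section{Dimension count}\label{sectDim}

\begin{proof}[Proof of theorem \ref{mainthm}]
(i) It remains to show that $\dim R_w\leq c_w$. If $a_p(x)>0$ then $b_p(x)=0$, and if $a_p(x)<0$ then $b_p(x)=a_p(x)$. Hence $a_p^ib_p^j=a_p^{i+j-1}b_p$ for all $i,j\geq1$. The monomials in $a_p,b_p$ of degrees $0,1,2,3,\ldots$ thus define at most $1,2,3,3,\ldots$ different functions. Since
$$1+2t+3t^2+3t^3+\cdots=\frac{1+t+t^2}{1-t}\ ,$$
the bound follows from \eqref{cw}.

(ii) By the same expansion, $c_w$ is at most $3^s$ times the number of solutions in non-negative integers of
$$m_1+\cdots+m_s+\sum_{3\leq n\leq k,\ n\ \mathrm{odd}}n\,e_n=w\ .$$
As $k\geq2s$, there are $s+\lfloor (k-1)/2\rfloor\leq k-1$ unknowns. Each is at most $w$, and $m_1$ is determined by the others. So
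$$c_w\leq3^s(w+1)^{k-2}\ .$$
On the other hand, any monomial in $L_2,\ldots,L_k$ whose exponents are at most $w/k^2$ has degree at most $w$, and can be brought to degree $w$ by a power of $L_1$. This yields
$$\big(\lfloor w/k^2\rfloor+1\big)^{k-1}\geq\frac{(w+1)^{k-1}}{k^{2k-2}}$$
distinct monomials. This number exceeds $3^s(w+1)^{k-2}$ when $w\geq3^sk^{2k-2}$.
\end{proof}

\section{Examples}\label{sectEx}

Assign depth $0$ to $L$ and the $a_p$, and depth $1$ to the $L_n$, $b_p$ and $z_n$. Each term of \eqref{coprod} contains exactly one polylogarithm, so the induction in proposition \ref{propmain} expresses $\Li_n^{\uu}$ using monomials of depth $1$ only. Consequently, if the $P_i$ are homogeneous of degree $w$ and depth $d$, then \eqref{deteqn} holds as soon as $N$ exceeds the number of monomials of degree $w$ and depth $d$ in the $a_p,b_p,z_n$. This is the bigraded statement of \cite[\S9.4]{Br}.

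Let $S=\{p\}$ and $d=1$. In degree $2$ the only such monomial is $a_pb_p$, and in degree $4$ there are two, $a_p^3b_p$ and $a_pz_3$. So \eqref{deteqn} holds for each of the families
$$(L_2,\ LL_1)\qquad\hbox{and}\qquad(L_4,\ LL_3,\ L^3L_1)\ .$$
These are the determinants from which Brown derives the equations of Coleman and of Dan-Cohen and Wewers \cite{DCW}.

\section{General mixed Tate case}\label{sectGen}

This section is not needed for theorem \ref{mainthm}. Let $S$ now be a finite set of primes of a number field, and define $U_S$, $A$ and $r(n)$ as in \S\ref{sectBack}. As in \cite[\S7]{Br}, let $X$ be a variety with a base point $0$ and a set $X_S$ of points, possibly tangential, whose motivic fundamental groupoid lies in $\MT_S$. Let $\Pi$ be the canonical realisation of a quotient in $\MT_S$ of the fundamental group at $0$. Its affine ring $B=\bigoplus_{n\geq 0} B_n$ has $B_0=\Q$. Choose a minimal set of homogeneous algebra generators of $B$, with $\ell_m$ elements in degree $m$, and put
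$$\sum_{n\geq0}h_nt^n=\prod_{m\geq1}(1-t^m)^{-r(m)\ell_m}\ .$$

Let ${}_x1_0$ be the canonical path from $0$ to $x\in X_S$. The image in $\Pi$ of $({}_x1_0)^{-1}u({}_x1_0)$, for $u\in U_S$, defines a morphism $c^x:U_S\to\Pi$, and the unipotent iterated integral of $f\in B$ is $I^{\uu}(x;f;0)=f\circ c^x\in A$. The morphism $c=c^x$ respects the gradings and satisfies
\begin{equation}\label{cocycle}
c(uv)=c(u)\;u(c(v))\ .
\end{equation}
Let $Y$ be the \emph{set} of all morphisms with these two properties. For $f\in B$, define $I_f:Y\to A$ by $I_f(c)=f\circ c$. Let $C_n$ be the space of functions $Y\to\Q$ spanned by the coordinates of the $I_f$, for $f\in B_n$, in a basis of $A_n$.

\begin{thm}\label{thmgen}
Let $x_1,\ldots,x_N\in X_S$. Then $\det\big(I^{\uu}(x_j;f_i;0)\big)=0$ in each of the following cases:
\begin{enumerate}
\item $f_1,\ldots,f_N\in B_n$ and $N>\dim C_n$;
\item $f_1,\ldots,f_N\in B_0+\cdots+B_n$ and $N>h_0+\cdots+h_n$;
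\item $f_1,\ldots,f_N\in B_n$, $N>h_n$, and $U_S$ acts trivially on $\Pi$.
\end{enumerate}
\end{thm}

\begin{proof}
For $f\in B_n$ we have $I_f\in C_n\otimes A$, so (1) is lemma \ref{lemdet}.

Let $f\in B_m$ with $m\geq1$. The function $(g,u,g')\mapsto f(g\,u(g'))$ is an element of degree $m$ of $B\otimes A\otimes B$. Setting $u=1$, $g'=1$, and then $g=1$, $u=1$, shows that it has the form
$$f\otimes1\otimes1+1\otimes1\otimes f+\sum f'\otimes\alpha\otimes f''\ ,$$
where $f',\alpha,f''$ are homogeneous of total degree $m$, and $f',f''$ both have degree less than $m$. By \eqref{cocycle},
\begin{equation}\label{gencoprod}
\Delta' I_f=\sum\big(\alpha\,I_{f'}\big)\otimes I_{f''}\ .
\end{equation}
We construct inductively $r(m)\ell_m$ functions $Y\to\Q$ of each degree $m$, such that $I_f\in R_{\leq m}\otimes A$ for all $f\in B_m$. Here $R_{\leq m}$ is the span of the monomials of degree at most $m$ in these functions. If $f$ is one of the $\ell_m$ generators of degree $m$, then \eqref{gencoprod} and the induction hypothesis allow us to apply lemma \ref{lemlift}, which supplies $r(m)$ new functions. Products of generators are handled by \eqref{products}, since $I_{fg}=I_fI_g$. As $\dim R_{\leq n}\leq h_0+\cdots+h_n$, lemma \ref{lemdet} gives (2).

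If the action is trivial, we may take every $\alpha$ equal to $1$, so that $\deg f'+\deg f''=m$. The same induction then uses only monomials of degree exactly $m$, which gives (3).
\end{proof}

The elements of $C_n$ are restrictions to rational points of elements of the space $\Or(Z)_{2n}$ of functions on Brown's scheme of cocycles. So (1) contains \cite[Theorem 7.2]{Br}, read with $N=\dim\Or(Z)_{2n}+1$ as in \cite[\S\S5.4, 9.2]{Br}. The printed statement omits the $+1$, but it is needed: over $\Q$, for $S$ empty, the polylogarithmic quotient and $n=3$, the dimension is $1$, while $\Li^{\uu}_3$ takes the value $\zeta^{\uu}(3)\neq0$ at the unit tangent vector at $1$.

Cases (2) and (3) make the bound numerical. The partial sums in (2), which also occur in \cite{Be}, account for the terms of \eqref{gencoprod} with $\deg\alpha>0$. If $\Pi$ is finite-dimensional and $\sum\ell_m>\sum r(m)\ell_m$, then $\dim(B_0+\cdots+B_n)$ grows like $n^{\sum\ell_m}$ and eventually exceeds $h_0+\cdots+h_n$. The $f_i$ in (2) can then be chosen linearly independent. This is the criterion of Kim and Hadian \cite{Kim,Ha}.

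\begin{rem}
In theorem \ref{mainthm} one may add to $X_S$ the $S$-integral tangent vectors at $0,1,\infty$, as Brown does. Indeed $U_S$ acts trivially on the polylogarithmic quotient \cite[Proposition 16.13]{De}, so $c^x$ is a homomorphism to this quotient by \eqref{cocycle}, and its group law gives \eqref{coprod}. Formula \eqref{logs} holds with $(a_p,b_p)$ of the form $(v,0)$, $(0,v)$ or $(v,v)$, according to the cusp. The proof is therefore unchanged.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BBK} A.~J. Best, L.~A. Betts, T. Kumpitsch, M. L\"udtke, A.~W. McAndrew, L. Qian, E. Studnia, Y. Xu, \emph{Refined Selmer equations for the thrice-punctured line in depth two}, arXiv:2106.10145.

\bibitem{Be} L.~A. Betts, \emph{Weight filtrations on Selmer schemes and the effective Chabauty--Kim method}, Compos. Math. 159 (2023); arXiv:2106.01218.

\bibitem{BD} L.~A. Betts, N. Dogra, \emph{The local theory of unipotent Kummer maps and refined Selmer schemes}, arXiv:1909.05734.

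\bibitem{Bo} A. Borel, \emph{Stable real cohomology of arithmetic groups}, Ann. Sci. \'Ecole Norm. Sup. (4) 7 (1974), 235--272.

\bibitem{Br} F. Brown, \emph{Integral points on curves, the unit equation, and motivic periods}, arXiv:1704.00555.

\bibitem{BrDec} F. Brown, \emph{On the decomposition of motivic multiple zeta values}, Adv. Stud. Pure Math. 63 (2012), 31--58.

\bibitem{CDC} D. Corwin, I. Dan-Cohen, \emph{The polylog quotient and the Goncharov quotient in computational Chabauty--Kim theory I}, Int. J. Number Theory 16 (2020); arXiv:1812.05707.

\bibitem{DCW} I. Dan-Cohen, S. Wewers, \emph{Mixed Tate motives and the unit equation}, Int. Math. Res. Not. (2016); arXiv:1311.7008.

\bibitem{De} P. Deligne, \emph{Le groupe fondamental de la droite projective moins trois points}, in Galois groups over $\Q$, MSRI Publ. 16, Springer (1989), 79--297.

\bibitem{DG} P. Deligne, A.~B. Goncharov, \emph{Groupes fondamentaux motiviques de Tate mixte}, Ann. Sci. \'Ecole Norm. Sup. (4) 38 (2005), 1--56.

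\bibitem{Ev} J.-H. Evertse, \emph{On equations in $S$-units and the Thue--Mahler equation}, Invent. Math. 75 (1984), 561--584.

\bibitem{Go} A.~B. Goncharov, \emph{Galois symmetries of fundamental groupoids and noncommutative geometry}, Duke Math. J. 128 (2005), 209--284.

\bibitem{Ha} M. Hadian, \emph{Motivic fundamental groups and integral points}, Duke Math. J. 160 (2011), 503--565.

\bibitem{JLSWZ} D. Jarossay, D.~T.-B.~G. Lilienfeldt, F.~M. Saettone, A. Weiss, S. Zehavi, \emph{Polylogarithmic motivic Chabauty--Kim for $\Pro^1\backslash\{0,1,\infty\}$: the geometric step via resultants}, arXiv:2408.07400.

\bibitem{Kim} M. Kim, \emph{The motivic fundamental group of $\Pro^1\backslash\{0,1,\infty\}$ and the theorem of Siegel}, Invent. Math. 161 (2005), 629--656.

\bibitem{LL} X. Li, M. L\"udtke, \emph{Polylogarithmic Chabauty--Kim loci over number fields}, arXiv:2608.20615.

\bibitem{LuRef} M. L\"udtke, \emph{Refined Chabauty--Kim computations for the thrice-punctured line over $\Z[1/6]$}, arXiv:2402.03573.

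\bibitem{LuSel} M. L\"udtke, \emph{The motivic Selmer scheme of the thrice-punctured line}, arXiv:2608.11509.

\end{thebibliography}

\end{document}
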